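# The Ciucu–Krattenthaler determinant by row and column operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained evaluation of the Ciucu–Krattenthaler determinant, which counts lozenge tilings of a hexagon with cut-off corners. After a unitriangular row operation, lowering the parameter $y$ by one amounts to one bidiagonal row operation and one bidiagonal column operation. At $y=0$ the matrix is triangular. The product formula is then read off from diagonal entries.

## 1. The theorem and its earlier proofs

Write $(a)_k=a(a+1)\cdots(a+k-1)$, with $(a)_0=1$.

**Theorem** (Ciucu and Krattenthaler [1, Theorem 1]). *For integers $n\ge1$ and $x,y\ge0$,*

$$
\det_{1\le i,j\le n}\left(\binom{x+y+j}{x-i+2j}-\binom{x+y+j}{x+i+2j}\right)
=\prod_{j=1}^n\frac{(j-1)!\,(x+y+2j)!\,(x-y+2j+1)_j\,(x+2y+3j+1)_{n-j}}{(x+n+2j)!\,(y+n-j)!}. \tag{1}
$$

I know of two earlier routes to (1).

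* The proof in [1] identifies three families of linear factors by exhibiting vanishing combinations of rows or columns. It uses a ${}_4F_3$ summation of Andrews and Burge, Bailey's ${}_4F_3$ transformation, and a non-automatic application of Gosper's algorithm.

* In [2], the same authors use a combinatorial argument to reduce (1) to Krattenthaler's evaluation [3, Theorem 10] of
$$\det_{0\le i,j\le n-1}\left(\frac{(u+v+i+j-1)!}{(u+2i-j)!\,(v+2j-i)!}\right).$$
As reported in the introduction of [3], Amdeberhan observed that this evaluation has a short inductive proof by Dodgson condensation. See [4, §2.3] and [5] for that method.

The second route, with Amdeberhan's argument, is the simplest earlier proof I know.

**What is new.** We prove a matrix identity
$$L\,M(y)=M(y-1)\,U,$$
where $L$ and $U$ are explicit bidiagonal matrices and $M(y)$ is the matrix in (1) after a row operation and a rescaling of columns. Entry by entry, this is a four-term identity that is checked by hand in a few lines. It replaces both the hypergeometric arguments and condensation. The only facts about determinants that we use are multiplicativity and the value of a triangular determinant. No result of the cited papers is assumed. Section 3 compares the proof with the condensation route.

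I claim no novelty for the preliminary Step 1. The idea of passing to a matrix with single-term entries is from [2], and a similar constant-term manipulation is applied to a related determinant in [6, §4].

## 2. Proof

We read $t!$ as $\Gamma(t+1)$. Thus $1/t!$ is continuous on $\mathbb R$, vanishes at the negative integers, and satisfies $1/(t-1)!=t/t!$. For real $p,q$ with $p+q>0$, put
$$A(p,q)=\frac{(p+q-1)!}{p!\,q!}.$$

Fix $n$. For real $x,y\ge0$, suppressing $x$ from the notation, define
$$
m_{ij}(y)=A(x+i+2j,\;y+i-j),\qquad M(y)=\bigl(m_{ij}(y)\bigr)_{1\le i,j\le n},
$$
$$
D(y)=\det M(y)\cdot\prod_{j=1}^n(x-y+3j).
$$
Let $F(y)$ be the right side of (1). Both $D$ and $F$ are continuous in $x,y\ge0$.

### Step 1. For integers $x,y\ge0$, the left side of (1) is $D(y)$

The $(i,j)$ entry in (1) is the constant term of
$$(z^i-z^{-i})\,(1+z)^{x+y+j}z^{-x-2j}.$$
The Laurent polynomial
$$(z-z^{-1})(z+2+z^{-1})^{i-1}=(z-1)(1+z)^{2i-1}z^{-i}$$
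has leading term $z^i$ and changes sign under $z\mapsto1/z$. It therefore equals $z^i-z^{-i}$ plus a linear combination of the $z^k-z^{-k}$ with $1\le k<i$. So using it in place of $z^i-z^{-i}$ is a unitriangular row operation.

With $p=x+i+2j$ and $q=y+i-j$, the new entry is the constant term of $(z-1)(1+z)^{p+q-1}z^{-p}$, namely
$$\binom{p+q-1}{p-1}-\binom{p+q-1}{p}=(p-q)A(p,q)=(x-y+3j)\,m_{ij}(y).$$
This proves the claim.

### Step 2. A four-term identity

**Lemma.** *Let $p+q>0$, and let $g$ be a monic cubic whose roots have sum $p-q-1$. If the denominators are nonzero, then*
$$
\frac{2g(-q-1)\,A(p+1,q+1)+g(p+q)\,A(p,q)}{p+2q+1}
=\frac{2g(0)\,A(p-1,q+1)-g(p-q)\,A(p+1,q)}{p-q}. \tag{2}
$$

*Proof.* Let $T=\dfrac{(p+q-1)!}{(p+1)!\,(q+1)!}$. In order of appearance, the four values of $A$ are $T$ times
$$(p+q)(p+q+1),\qquad (p+1)(q+1),\qquad p(p+1),\qquad (p+q)(q+1).$$
Equation (2) is linear in $g$, and $g(s)$ differs from $s(s+1)(s-p+q)$ by a polynomial of degree at most one. So three checks suffice.

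* For $g(s)=1$, both sides equal $(2p+q+1)T$.
* For $g(s)=s$, both sides equal $-(p+q)(q+1)T$.
* For $g(s)=s(s+1)(s-p+q)$, both terms on the right vanish. The terms on the left cancel, since $g(-q-1)=-q(p+1)(q+1)$ and $g(p+q)=2q(p+q)(p+q+1)$. ∎

### Step 3. Lowering $y$

Let $y\ge1$, and suppose that $x-y$ is not a negative integer. Put
$$h(t)=t\,(t-x-y-1)\,(t+2y-1).$$
For $1\le i,j\le n$, apply the lemma with
$$p=x+i+2j-1,\qquad q=y+i-j-1,\qquad g(s)=h(s+1-j).$$
The roots of $g$ have sum $(x-y+2)+3(j-1)=p-q-1$, as required. We obtain
$$
\frac{2h(1-y-i)\,m_{ij}(y)+h(x+y+2i-1)\,m_{i-1,j}(y)}{x+2y+3i-2}
=\frac{2h(1-j)\,m_{i,j-1}(y-1)-h(x-y+2j+1)\,m_{ij}(y-1)}{x-y+3j}. \tag{3}
$$

The coefficients on the left do not depend on $j$, and those on the right do not depend on $i$. The terms $m_{0,j}$ and $m_{i,0}$ drop out, because $h(x+y+1)=h(0)=0$. Hence (3) says that
$$L\,M(y)=M(y-1)\,U, \tag{4}$$
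where $L$ is lower bidiagonal and $U$ is upper bidiagonal. Their diagonal entries are
$$
L_{jj}=\frac{2(y-j)(y+j-1)(x+2y+j)}{x+2y+3j-2},\qquad
U_{jj}=\frac{2(y-j)(x+y+2j)(x-y+2j+1)}{x-y+3j}.
$$

For $y\notin\mathbb Z$, take determinants in (4) and cancel the common factors $2(y-j)$. By the definition of $D$,
$$
D(y)=D(y-1)\prod_{j=1}^n\left(\frac{x+y+2j}{y+j-1}\cdot\frac{x-y+2j+1}{x-y+3j+1}\cdot\frac{x+2y+3j-2}{x+2y+j}\right). \tag{5}
$$
By continuity in $y$, the restriction $y\notin\mathbb Z$ can be dropped.

### Step 4. Conclusion

The product $F$ also satisfies (5). In $F(y)/F(y-1)$, the factorials give the first fraction in (5), and the factors $(x-y+2j+1)_j$ give the second. The remaining factors of $F(y)$ are
$$\prod_{i=1}^n(x+2y+3i+1)_{n-i}=\prod_{j=1}^n\prod_{i=1}^{j-1}(x+2y+2i+j).$$
They give the third fraction, because
$$\prod_{i=1}^{j-1}\frac{x+2y+2i+j}{x+2y+2i+j-2}=\frac{x+2y+3j-2}{x+2y+j}.$$

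The matrix $M(0)$ is lower triangular with diagonal entries $1/(x+3j)$, so $D(0)=1$. Also $F(0)=1$, since $\prod_j(j-1)!=\prod_j(n-j)!$ and
$$(x+2j)!\,(x+2j+1)_j\,(x+3j+1)_{n-j}=(x+n+2j)!.$$

For non-integer $x>0$, induction on $y$ now gives $D(y)=F(y)$ for every integer $y\ge0$. By continuity in $x$, the same holds for all $x\ge0$. Together with Step 1, this proves the theorem. ∎

## 3. Remarks

**Comparison with condensation.** Both proofs begin by passing to single-term entries. Writing $E_n(x,y)=\det M(y)$, a condensation proof would continue with the Desnanot–Jacobi identity
$$E_{n+1}(x,y)\,E_{n-1}(x+3,y)=E_n(x,y)\,E_n(x+3,y)-E_n(x+1,y+1)\,E_n(x+2,y-1).$$
This is a quadratic recurrence among six determinants of three sizes, and it rests on a separate theorem about minors. To use it, one must know the product in advance, substitute six shifted copies of it, and reduce the result to a polynomial identity.

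Recurrence (5) is linear, relates two determinants of the same size, and needs no theorem about minors. It also produces the answer: iterating it from $D(0)=1$ expresses the determinant as a quotient of products of linear factors. The comparison with $F$ in Step 4 serves only to put that answer in the form printed in [1].

**The choice of $h$.** The lemma prescribes the sum of the three roots and leaves two of them free. Removing row $0$ and column $0$ from (3) requires the roots $x+y+1$ and $0$. So $h$ is forced.

**An example.** For $n=2$ and $x=y=3$, equation (4) reads
$$
\begin{pmatrix}12&0\\ 252/13&88/13\end{pmatrix}
\begin{pmatrix}28/3&9/2\\ 30&55/3\end{pmatrix}
=\begin{pmatrix}112&54\\ 384&634/3\end{pmatrix}
=\begin{pmatrix}7/2&1\\ 12&5\end{pmatrix}
\begin{pmatrix}32&32/3\\ 0&50/3\end{pmatrix}.
$$
Here $D(2)=154$, and (5) gives $D(3)=650$. The determinant in (1) is indeed $28\cdot56-27\cdot34=650$.

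**Complex parameters.** It is remarked in [1] that (1) remains true for complex $x,y$. This extension follows from the theorem by the normalization used there. Interpret factorials and binomial coefficients through the gamma function, and divide column $j$ by
$$\frac{(x+y+j)!}{(x+n+2j)!\,(y+n-j)!}.$$
The entries become the polynomials
$$(x+2j-i+1)_{n+i}\,(y+i-j+1)_{n-i}-(x+2j+i+1)_{n-i}\,(y-i-j+1)_{n+i},$$
and the right side becomes the polynomial
$$\prod_{j=1}^n(j-1)!\,(x+y+j+1)_j\,(x-y+2j+1)_j\,(x+2y+3j+1)_{n-j}.$$
Two polynomials that agree at all pairs of nonnegative integers are equal. Hence (1) holds as an identity of meromorphic functions of $x$ and $y$.

## References

[1] M. Ciucu and C. Krattenthaler, *A non-automatic (!) application of Gosper's algorithm evaluates a determinant from tiling enumeration*, Rocky Mountain J. Math. **32** (2002), no. 2.

[2] M. Ciucu and C. Krattenthaler, *Enumeration of lozenge tilings of hexagons with cut-off corners*, J. Combin. Theory Ser. A **100** (2002), 201–231; arXiv:math/0104058.

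[3] C. Krattenthaler, *Determinant identities and a generalization of the number of totally symmetric self-complementary plane partitions*, Electron. J. Combin. **4** (1997); arXiv:math/9712202.

[4] C. Krattenthaler, *Advanced determinant calculus*, Sém. Lothar. Combin. **42** (1999), Art. B42q; arXiv:math/9902004.

[5] T. Amdeberhan and D. Zeilberger, *Determinants through the looking glass*, Adv. Appl. Math. **27** (2001), 225–230.

[6] T. Amdeberhan, C. Koutschan and D. Zeilberger, *Yay for determinants!*, arXiv:2307.01912 (2023).
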